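\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Weighted Lane--Emden systems in exterior domains]{The critical hyperbola for weighted Lane--Emden systems in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for
$$-\dv(|x|^\theta\nabla u)=|x|^{\ell_1}v^p,\qquad -\dv(|x|^\theta\nabla v)=|x|^{\ell_2}u^q$$
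outside a star-shaped obstacle in $\R^N$, where $N+\theta>2$, $\ell_i-\theta>-2$ and $p,q>0$. Without any assumption at infinity, we prove that there is no positive solution in the whole range $\frac{N+\ell_1}{p+1}+\frac{N+\ell_2}{q+1}>N+\theta-2$. Outside a ball, solutions exist under the opposite strict inequality. In the case of equality, nonexistence persists if the two fractions coincide or if one exponent is $1$, but it fails in general. The diagonal case contains the Liouville theorem of Guo, Huang and Ye, which we also extend to solutions that are nonnegative only near infinity.
\end{abstract}
\maketitle

\section{Introduction}

We are concerned with the problem
\begin{equation}\label{sys}
\left\{\begin{aligned}
-\dv(|x|^\theta\nabla u)&=|x|^{\ell_1}v^p\\
-\dv(|x|^\theta\nabla v)&=|x|^{\ell_2}u^q
\end{aligned}\right.
\quad\mbox{in }\R^N\setminus\overline\Omega,\qquad u=v=0\ \mbox{ on }\p\Omega,
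\end{equation}
where $N\ge2$, $p,q>0$, and $\Omega\ni0$ is a bounded smooth domain, star-shaped with respect to $0$. Solutions are understood to be in $C^2(\R^N\setminus\Omega)$, and $B$ denotes the unit ball.

\medskip
The scalar counterpart of \eqref{sys} is
\begin{equation}\label{sca}
-\dv(|x|^\theta\nabla u)=|x|^\ell|u|^{p-1}u\ \mbox{ in }\R^N\setminus\overline\Omega,\qquad u=0\ \mbox{ on }\p\Omega.
\end{equation}
Put $N'=N+\theta$ and $\tau=\ell-\theta$. For $\Omega=B$, $N'>2$ and $\tau>-2$, Guo, Huang and Ye \cite{GHY} proved that \eqref{sca} has no positive solution if
$$0<p\le p_s(\tau):=\frac{N'+2+2\tau}{N'-2},$$
and that it has one if $p>p_s(\tau)$. Subcritical results for the Laplacian go back to Reichel and Zou \cite{RZ}. Dai and Qin \cite{DQ1,DQ2} treated more general nonlinearities, operators of other orders and other domains.

These works compare a solution with its Kelvin transforms. For a system, such a comparison needs a separate bound on each exponent, namely $p\le p_s(\tau_1)$ and $q\le p_s(\tau_2)$ with $\tau_i=\ell_i-\theta$; see for instance \cite{CQ}. The scaling of \eqref{sys} suggests instead that the relevant quantity is
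$$\Lambda:=\frac{N+\ell_1}{p+1}+\frac{N+\ell_2}{q+1}-(N'-2).$$
The above rectangle meets the critical hyperbola $\Lambda=0$ only at its corner. The full analogue of the theorem of \cite{GHY} would be a positive answer to the following question:
$$\mbox{Is $(0,0)$ the only nonnegative solution of \eqref{sys} whenever $\Lambda\ge0$?}\leqno{(*)}$$

In the whole space and for $\theta=0$, nonexistence for $\Lambda>0$ is the H\'enon--Lane--Emden conjecture. After many partial results, among them \cite{M,So,LZ}, it was recently proved in \cite{OA}; see \cite{LLZ} for a fractional version. That proof uses the Newton kernel along straight lines and concerns entire solutions. It does not address obstacles, the weight $|x|^\theta$, or the case $\Lambda=0$, in which entire solutions do exist.

\medskip
Our standing assumption is
\begin{equation}\label{ass}
N'>2,\qquad\mbox{and either}\quad\tau_1,\tau_2>-2\quad\mbox{or}\quad pq>1.
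\end{equation}
We show that the answer to $(*)$ is positive for $\Lambda>0$ and depends on the parameters for $\Lambda=0$.

\begin{thm}\label{t1}
Assume \eqref{ass}. Then $(0,0)$ is the only nonnegative solution of \eqref{sys} in each of the following cases:
\begin{itemize}
\item[(1)] $\Lambda>0$;
\item[(2)] $\Lambda=0$ and $\frac{N+\ell_1}{p+1}=\frac{N+\ell_2}{q+1}$;
\item[(3)] $\Lambda=0$, and $p=1$ or $q=1$.
\end{itemize}
\end{thm}

No symmetry, boundedness or integrability is assumed, and $(p,q)$ may lie far above the unweighted Sobolev hyperbola. Taking $p=q$, $\ell_1=\ell_2$, $u=v$ and $\Omega=B$ gives \cite[Theorem 1.1]{GHY}. Case (3) is a critical weighted biharmonic equation with Navier conditions.

The main estimate uses positivity only near infinity, so it also gives a stronger conclusion for the scalar equation.

\begin{thm}\label{t2}
Let $N'>2$, $\tau>-2$ and $0<p\le p_s(\tau)$. Every solution $u\not\equiv0$ of \eqref{sca} takes both signs outside every ball.
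\end{thm}

The threshold $\Lambda=0$ is sharp.

\begin{thm}\label{t3}
Let $\Omega=B$, $N'>2$, $\tau_1,\tau_2>-2$ and $\Lambda<0$. Then \eqref{sys} has a positive radial solution.
\end{thm}

In contrast with the scalar case, the threshold cannot be included in the nonexistence range without a further condition.

\begin{thm}\label{t4}
Let $\Omega=B$, $N\ge3$ and $1<p=q<\frac{N+2}{N-2}$. There is $\delta_0>0$ with the following property. If $0<\delta<\delta_0$, $R$ is large enough (depending on $\delta$), and
$$N'-2=2R,\qquad\frac{N+\ell_1}{p+1}=(1+\delta)R,\qquad\frac{N+\ell_2}{p+1}=(1-\delta)R,$$
then $\Lambda=0$, $\tau_1,\tau_2>0$, and \eqref{sys} has a positive solution.
\end{thm}

The remaining cases with $\Lambda=0$ are not decided here; see Remark \ref{ropen}.

\smallskip
To prove Theorems \ref{t1} and \ref{t2}, we show that the Pohozaev function of a solution which is positive near infinity is nonpositive there, whereas the obstacle forces the opposite sign. From \cite{OA} we take the idea of cutting the level sets of the two right-hand sides into intervals and comparing these intervals in pairs through their midpoints. Here the intervals lie on rays, and each one is translated rigidly, in the logarithmic variable, with a speed depending on its midpoint. This is an infinitesimal form of continuous Steiner symmetrization \cite{Br,CHVY}. It gives an exact identity, which is what allows us to reach critical cases. Theorem \ref{t4} is proved by gluing an infinite chain of spikes, in the spirit of \cite{LNW,Ma,AMPW}. The chain can rest against the obstacle because, for unequal weights, two positive spikes can repel each other in the radial direction.

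\medskip
We shall work on the cylinder $\R\times S$, where $S=\Sp^{N-1}$. Define $\sigma,\alpha,\beta$ by
$$\Big(\frac1{p+1}+\frac1{q+1}\Big)\sigma=\Lambda,\qquad\alpha=\frac{N+\ell_2-\sigma}{q+1},\qquad\beta=\frac{N+\ell_1-\sigma}{p+1},$$
so that $\alpha+\beta=N'-2$. For $x=e^t\omega$, let $U(t,\omega)=|x|^\alpha u(x)$ and $V(t,\omega)=|x|^\beta v(x)$. The equations in \eqref{sys} become
\begin{equation}\label{cyl}
\cL U=f:=e^{\sigma t}V^p,\qquad\cL^*V=g:=e^{\sigma t}U^q,
\end{equation}
where $\cL=-\Delta-(\beta-\alpha)\p_t+\alpha\beta$, $\Delta=\p_t^2+\Delta_S$, and $\cL^*$ is the formal adjoint of $\cL$. Set
$$\cQ(U,V)=\int_S\big(U_tV_t-\nabla_SU\cdot\nabla_SV-\alpha\beta UV\big)d\omega,\qquad\cE=e^{\sigma t}\Big(\frac{|V|^{p+1}}{p+1}+\frac{|U|^{q+1}}{q+1}\Big).$$
The Pohozaev function is $H(t)=\cQ(U,V)(t)+\int_S\cE(t,\omega)\,d\omega$.

\section{Existence above the hyperbola}

We prove Theorem \ref{t3} by the usual dual variational argument. Since $N+\ell_i>N'-2>0$, the condition $\Lambda<0$ gives $\frac1{p+1}+\frac1{q+1}<1$, that is, $pq>1$. For $r,s>1$, let
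$$k(r,s)=\frac{(1-\min(r,s)^{2-N'})\max(r,s)^{2-N'}}{N'-2},\qquad d\mu_i=s^{N+\ell_i-1}ds.$$
This is the Green function of $-(r^{N'-1}u')'$ with $u(1)=0$. Choose $b_1>\frac{N+\ell_1}{p+1}$ and $b_2>\frac{N+\ell_2}{q+1}$ with $b_1+b_2=N'-2$. Then
$$k(r,s)\le Cr^{-b_2}s^{-b_1},\qquad s^{-b_1}\in L^{p+1}(\mu_1),\qquad r^{-b_2}\in L^{q+1}(\mu_2).$$
By dominated convergence, $T\phi=\int k(\cdot,s)\phi(s)\,d\mu_1$ maps weakly convergent sequences of $L^{1+1/p}(\mu_1)$ to strongly convergent sequences of $L^{q+1}(\mu_2)$. Hence the norm of $T$ is attained at some $\phi\ge0$, $\phi\not\equiv0$, and
$$\int k(r,s)(T\phi)^q(r)\,d\mu_2(r)=c\,\phi^{1/p}(s)\quad\mbox{with }c>0.$$
As $pq\ne1$, suitable positive multiples of $T\phi$ and $\phi^{1/p}$ solve \eqref{sys}. \qed

\section{Nonexistence below and on the hyperbola}

The key result involves neither the obstacle nor a boundary condition.

\begin{prop}\label{p1}
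Assume \eqref{ass} and one of the conditions (1)--(3) of Theorem \ref{t1}. Let $(U,V)$ be a positive solution of \eqref{cyl} in $(t_0,\infty)\times S$. Then $H(t)\le0$ for all $t>t_0$.
\end{prop}

We begin with two lemmas. In this section we write
$$a=\frac{\alpha+\beta}2>0,\qquad\delta=\frac{\beta-\alpha}2,\qquad\Sigma=(0,\infty)\times S,\qquad\Sigma_T=(T,T+1)\times S.$$
Since $\cL=e^{-\delta t}(-\Delta+a^2)e^{\delta t}$, the operators $\cL$ and $\cL^*$ obey the maximum principle in bounded domains. Note also that $\cL e^{\alpha t}=\cL e^{-\beta t}=0$.

\begin{lem}\label{l1}
In the situation of Proposition \ref{p1}, we have $pq>1$ and $\alpha,\beta>0$. Moreover there are $c,C>0$ such that, for large $T$,
\begin{equation}\label{mass}
\int_{\Sigma_T}(U+V+f+g)\le Ce^{-c\sigma T}.
\end{equation}
\end{lem}

\begin{proof}
Let $\underline U(T)$ and $\underline V(T)$ be the infima of $U$ and $V$ on $\Sigma_T$. The Dirichlet Green function of $\cL$ in $(T-1,T+2)\times S$ is bounded below on $\Sigma_T\times\Sigma_T$ by a positive constant independent of $T$. Hence
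\begin{equation}\label{low}
\underline U\ge c\int_{\Sigma_T}f\ge c\,e^{\sigma T}\underline V^p,\qquad\underline V\ge c\int_{\Sigma_T}g\ge c\,e^{\sigma T}\underline U^q,
\end{equation}
and so $\underline U^{1-pq}\ge c\,e^{(1+p)\sigma T}$. The mean of $e^{-\alpha t}U$ over $S$ is a positive concave function of $e^{-2at}$, hence bounded as $t\to\infty$. Thus $\underline U\le Ce^{\alpha T}$. If $pq\le1$, we obtain $(1-pq)\alpha\ge(1+p)\sigma$. This contradicts \eqref{ass}, because
$$(1+p)\sigma-(1-pq)\alpha=(2+\tau_1)+p(2+\tau_2).$$
So $pq>1$ and $\underline U\le Ce^{-c\sigma T}$, and the same bound holds for $\underline V$. Now \eqref{mass} follows from \eqref{low} and the weak Harnack inequality \cite[Theorem 8.18]{GT}.

Since $pq\ne1$, we may translate $t$ and restore \eqref{cyl} by multiplying $U$ and $V$ by positive constants. So assume $t_0<0$. Comparing $U$ with $c(e^{-\beta t}-e^{\alpha t-2aT})$ in $(0,T)\times S$ and letting $T\to\infty$, we get $U\ge ce^{-\beta t}$. As $\underline U$ is bounded, $\beta\ge0$. If $\beta=0$, then $U\ge c$, and \eqref{low} gives $\cL U\ge c'>0$ in $\Sigma$. Comparison with $\frac{c'}{2a}(t-Te^{2a(t-T)})$ then yields $U\ge\frac{c'}{2a}t$, which is impossible. Hence $\beta>0$, and likewise $\alpha>0$.
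\end{proof}

For an interval $I=(I^-,I^+)$, let $m_I$ be its midpoint. Given a kernel $K$ and two intervals $I,J$, put
\begin{equation}\label{Phi}
\psi_J(t)=\int_JK(t-s)\,ds,\qquad\Phi(I,J)=\int_I\int_JK'(t-s)\,ds\,dt=\psi_J(I^+)-\psi_J(I^-).
\end{equation}

\begin{lem}\label{l2}
Let $K(t)=e^{\delta t}G(t)$, where $\delta\ge0$ and $G\in C^1(\R)$ is nonnegative, even and nonincreasing on $[0,\infty)$. Let $I,J$ be bounded intervals and $d=m_I-m_J$.
\begin{itemize}
\item[(i)] If $d\le0$, then $\Phi(I,J)\ge0$.
\item[(ii)] If $d\ge0$, then $\Phi(I,J)\le\delta|I|\psi_J(I^+)$.
\item[(iii)] If $d>0$ and $t^{N-1}K+t^N|K'|\le M$ for $t>0$, then $d^N\Phi(I,J)\le C_NM|I||J|$.
\end{itemize}
\end{lem}

\begin{proof}
We have $\Phi=\int Kb$ with $b=\mathbf 1_{I^+-J}-\mathbf 1_{I^--J}$. These two intervals have the same length and midpoints $d\pm|I|/2$. So $b\le0$ on $(-\infty,d)$ and $b\ge0$ on $(d,\infty)$.

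(i) It follows that $\Phi\ge e^{\delta d}\int Gb$. The last integral is nonnegative if $d\le0$, since $I^+-J$ is then at least as close to the origin as $I^--J$.

(ii) Let $w(s)=e^{-\delta s}\mathbf 1_J(s)$. Since $m_J\le m_I$, we have $w(s)\le w(2m_I-s)$ for $s>m_I$. Therefore
$$e^{-\delta I^+}\psi_J(I^+)-e^{-\delta I^-}\psi_J(I^-)=\int_{m_I}^\infty\big[G(I^+-s)-G(I^--s)\big]\big[w(s)-w(2m_I-s)\big]ds\le0.$$
Thus $\Phi\le(1-e^{-\delta|I|})\psi_J(I^+)\le\delta|I|\psi_J(I^+)$.

(iii) Take a smooth $0\le\zeta\le1$ with $\zeta=0$ on $(-\infty,\frac12]$ and $\zeta=1$ on $[1,\infty)$, and set $K_d(t)=\zeta(t/d)K(t)$. By the sign of $b$, we have $\Phi\le\int K_db=\int_I\int_JK_d'(t-s)\,ds\,dt$. Finally $|K_d'|\le C_NMd^{-N}$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{p1}.} The normalization used in Lemma \ref{l1} translates $H$ and multiplies it by a positive constant. It is therefore enough to assume $t_0<0$ and to prove $H(0)\le0$. From now on we set $f=g=0$ for $t\le0$.

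\medskip\noindent{\sl Step 1: a formula for $H(0)$.} Let $\mathfrak g_s(t)=(4\pi s)^{-1/2}e^{-t^2/4s}$ and let $\mathfrak p_s$ be the heat kernel of $S$. The Green function of $-\Delta+a^2$ on $\R\times S$ is
\begin{equation}\label{heat}
G(t,\omega,\omega')=\int_0^\infty e^{-a^2s}\mathfrak g_s(t)\mathfrak p_s(\omega,\omega')\,ds.
\end{equation}
For $\omega\ne\omega'$ it is a smooth even function of $t$, decreasing in $|t|$. Both $G$ and $\nabla G$ are $O(\mathrm{dist}^{1-N})$ near the pole and $O(e^{-a|t|})$ for $|t|\ge1$. The Green kernels of $\cL^*$ and $\cL$ are $K=e^{\delta t}G$ and $\check K=e^{-\delta t}G$. They decay exponentially, because $|\delta|<a$ by Lemma \ref{l1}. In particular, uniformly in $\omega\ne\omega'$,
\begin{equation}\label{mom}
|t|^{N-1}K+|t|^N|\p_tK|\le C,\qquad\int_\R|t|^NK\,dt\le C.
\end{equation}
We write $K*g(t,\omega)=\iint K(t-s,\omega,\omega')g(s,\omega')\,ds\,d\omega'$. Convolution with $K$, $\check K$ or $|\p_tK|$ preserves the class of functions whose $L^1(\Sigma_T)$ norms are bounded in $T\in\R$.

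Let $\tilde U=\check K*f$ and $\tilde V=K*g$. These functions are in $W^{2,r}_{loc}(\R\times S)$ for all $r<\infty$. Write
\begin{equation}\label{rep}
U=\tilde U+h_1,\qquad V=\tilde V+h_2\qquad\mbox{in }\overline\Sigma.
\end{equation}
Then $h_i\in C^1(\overline\Sigma)$ and $\cL h_1=\cL^*h_2=0$ in $\Sigma$. By \eqref{mass} and interior estimates, $h_1$ and $h_2$ are bounded. Let $\gamma=\frac12\min(\alpha,\beta)$, so that $\cL e^{-\gamma t}$ and $\cL^*e^{-\gamma t}$ are positive multiples of $e^{-\gamma t}$. Compare $\pm h_1$ with $Ce^{-\gamma t}+\e e^{\alpha t}$ and $\pm h_2$ with $Ce^{-\gamma t}+\e e^{\beta t}$, and let $\e\to0$. With interior estimates, this gives
\begin{equation}\label{dec}
|h_i|+|\nabla h_i|\le Ce^{-\gamma t}\ \mbox{ in }\overline\Sigma,\qquad|\nabla^2h_i|\le Ce^{-\gamma t}\ \mbox{ for }t\ge1.
\end{equation}

For any functions $\phi,\psi$ in $W^{2,2}_{loc}$,
\begin{equation}\label{dQ}
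\frac d{dt}\cQ(\phi,\psi)=-\int_S(\psi_t\cL\phi+\phi_t\cL^*\psi)\,d\omega.
\end{equation}
So $\cQ(\tilde U,\tilde V)$ is constant for $t\le0$. It tends to $0$ at $-\infty$, hence it vanishes at $t=0$. For $t>0$, the difference
$$\cQ(U,V)-\cQ(\tilde U,\tilde V)=\cQ(h_1,V)+\cQ(\tilde U,h_2)$$
has the integrable derivative $-\int_S(f\p_th_2+g\p_th_1)$, so it has a limit at $+\infty$. Average the difference against a fixed smooth bump translated to $(T,T+1)$, and integrate by parts so that no derivative falls on $V$ or $\tilde U$. By \eqref{mass} and \eqref{dec}, the limit is $0$. Consequently
\begin{equation}\label{H0}
H(0)=\int_S\cE(0,\omega)\,d\omega+\int_\Sigma(f\p_th_2+g\p_th_1).
\end{equation}

\medskip\noindent{\sl Step 2: an identity for level intervals.} For $\omega\in S$ and $\lambda>0$, consider the connected components $I$ of the open set $\{t>0:f(t,\omega)>\lambda\}$. Each $I$ carries its labels $\omega_I$ and $\lambda_I$, and functions on $I$ are evaluated at $\omega=\omega_I$. Let $\mu$ be the measure on these intervals obtained by integrating the counting measure against $d\omega\,d\lambda$. (The components are enumerated measurably by the first rational that they contain.) The layer cake formula reads
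$$\int\Big(\int_I\phi\,dt\Big)d\mu(I)=\int_\Sigma f\phi.$$
In the same way, $g$ defines intervals $J$ and a measure $\nu$. For almost every pair we have $\omega_I\ne\omega_J$, and we use \eqref{Phi} with the kernel $K(\cdot,\omega_I,\omega_J)$. Thus $\tilde V=\int\psi_J\,d\nu$.

Put $\phi_I(t)=(\lambda_Ie^{-\sigma t})^{1/p}$. Then $V=\phi_I$ at every endpoint of $I$ that lies in $(0,\infty)$. Define
$$E_I=\int_I\phi_I\,dt,\qquad r_I=V(I^-)-\phi_I(I^-)+\int_I\p_th_2\,dt,$$
and define $E_J,r_J$ similarly, with $U,q,h_1$ in place of $V,p,h_2$. The term $V(I^-)-\phi_I(I^-)$ is nonnegative and vanishes unless $I^-=0$. Its $\mu$-integral is
$$\int_S\int_0^{V(0,\omega)^p}\big(V(0,\omega)-\lambda^{1/p}\big)d\lambda\,d\omega=\int_S\frac{V(0,\omega)^{p+1}}{p+1}\,d\omega.$$
So $r_I\in L^1(\mu)$, $r_J\in L^1(\nu)$, and \eqref{H0} becomes
\begin{equation}\label{H1}
H(0)=\int r_I\,d\mu+\int r_J\,d\nu.
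\end{equation}

If $I$ is bounded, then $\phi_I(I^+)-\phi_I(I^-)=-\frac\sigma pE_I$. Hence, by \eqref{rep},
$$r_I+\frac\sigma pE_I=\tilde V(I^-)-\tilde V(I^+)=-\int\Phi(I,J)\,d\nu(J).$$
If $J$ is bounded, then in the same way
$$r_J+\frac\sigma qE_J=\tilde U(J^-)-\tilde U(J^+)=\int\Phi(I,J)\,d\mu(I).$$
For $T>0$, let $\xi(t)=(1-t/T)_+^N$ and $\xi_I=\xi(m_I)$, with $\xi_I=0$ if $I$ is unbounded; define $\xi_J$ likewise. Multiplying the two identities by $\xi_I$ and $\xi_J$ and integrating, we get
\begin{equation}\label{key}
\int\xi_I\Big(r_I+\frac\sigma pE_I\Big)d\mu+\int\xi_J\Big(r_J+\frac\sigma qE_J\Big)d\nu=\iint(\xi_J-\xi_I)\,\Phi(I,J)\,d\mu\,d\nu.
\end{equation}
Pairs of unbounded intervals do not contribute. All the integrals converge absolutely. Indeed, $\xi_I>0$ implies $I\subset(0,2T)$, so that
$$\iint\xi_I|\Phi|\,d\mu\,d\nu\le\int_{\{0<t<2T\}}f\,(|\p_tK|*g)<\infty,$$
and similarly for $\xi_J$. We shall also use that, for every $\e>0$ and all $s,t\ge0$,
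\begin{equation}\label{xi}
\xi(s)\le(1+\e)\xi(t)+C_\e T^{-N}|t-s|^N.
\end{equation}

\medskip\noindent{\sl Step 3: case (1).} Here $\sigma>0$. By \eqref{mass}, $\int|I|\,d\mu=\int_\Sigma f$ and $\int|J|\,d\nu=\int_\Sigma g$ are finite, so almost all intervals are bounded. Exchanging the two equations if necessary, we may assume $\delta\ge0$. Then
$$(\xi_J-\xi_I)\Phi(I,J)\le\e\delta\,\xi_I|I|\psi_J(I^+)+C_\e T^{-N}|I||J|.$$
Indeed, if $m_I\le m_J$, the left side is nonpositive by Lemma \ref{l2}(i). If $m_I>m_J$, we use \eqref{xi}, \eqref{mom} and Lemma \ref{l2}(ii), (iii). Moreover, since $\phi_I$ decreases,
$$|I|\int\psi_J(I^+)\,d\nu=|I|\big(\phi_I(I^+)-h_2(I^+)\big)\le E_I+C|I|.$$
So \eqref{key} gives
$$\int\xi_Ir_I\,d\mu+\int\xi_Jr_J\,d\nu+\Big(\frac\sigma p-\e\delta\Big)\int\xi_IE_I\,d\mu+\frac\sigma q\int\xi_JE_J\,d\nu\le C\e+C_\e T^{-N}.$$
For small $\e$, the last two terms on the left are nonnegative. Letting $T\to\infty$ and then $\e\to0$, we obtain $H(0)\le0$ from \eqref{H1}.

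\medskip\noindent{\sl Step 4: case (2).} Now $\sigma=\delta=0$, and unbounded intervals may have positive measure. Let $\mu_\infty,\nu_\infty$ be the restrictions of $\mu,\nu$ to these intervals. They are finite measures, since $\mu_\infty\{I^-\le T\}\le\int_{\Sigma_T}f\le C$ for all $T$, and similarly for $\nu_\infty$. They generate the functions
$$f_\infty(t,\omega)=\inf_{s\ge t}f(s,\omega),\qquad g_\infty(t,\omega)=\inf_{s\ge t}g(s,\omega).$$
These are nondecreasing in $t\in\R$, and so are $U_\infty=K*f_\infty$ and $V_\infty=K*g_\infty$.

By Lemma \ref{l2}(i), (ii), the integrand on the right of \eqref{key} is nonpositive when $I$ and $J$ are bounded. It equals $-\xi_J\psi_J(I^-)$ when only $I$ is unbounded, and $-\xi_I\psi_I(J^-)$ when only $J$ is unbounded. Let $T\to\infty$. Monotone and dominated convergence give
$$\int r_I\,d(\mu-\mu_\infty)+\int r_J\,d(\nu-\nu_\infty)\le-\int(\tilde V-V_\infty)(I^-)\,d\mu_\infty-\int(\tilde U-U_\infty)(J^-)\,d\nu_\infty.$$
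In particular, the two nonnegative integrands on the right are integrable. For unbounded $I$ we have $r_I=\tilde V(I^-)-\lambda_I^{1/p}$. Hence, by \eqref{H1},
$$H(0)\le\int\big(V_\infty(I^-)-\lambda_I^{1/p}\big)d\mu_\infty+\int\big(U_\infty(J^-)-\lambda_J^{1/q}\big)d\nu_\infty,$$
and both integrals converge absolutely. Inserting the factors $\xi(I^-)$ and $\xi(J^-)$, we can write this as
\begin{equation}\label{AM}
H(0)\le\lim_{T\to\infty}(A_1+A_2-M_1-M_2),
\end{equation}
where
$$A_1=\int\xi(I^-)V_\infty(I^-)\,d\mu_\infty,\qquad M_1=\int\xi(I^-)\lambda_I^{1/p}\,d\mu_\infty=\frac p{p+1}\int_\Sigma|\xi'|f_\infty^{1+1/p},$$
and $A_2,M_2$ are the symmetric quantities. All four are finite for each $T$.

By \eqref{rep}, \eqref{dec} and the monotonicity of $V_\infty$, we have $f_\infty^{1/p}\ge V_\infty-Ce^{-\gamma t}$ in $\Sigma$. As $|\xi'|\le N/T$, this gives
$$M_1\ge\frac p{p+1}\int_\Sigma|\xi'|f_\infty V_\infty-\frac CT.$$
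For unbounded $J$ we have $\psi_J'(t)=K(t-J^-)$. Integrating by parts on each $I$,
$$\int_\Sigma|\xi'|f_\infty V_\infty=A_1+B_1,\qquad B_1:=\iint\Big(\int_I\xi(t)K(t-J^-)\,dt\Big)d\mu_\infty\,d\nu_\infty.$$
On the other hand, by \eqref{xi} and the second bound in \eqref{mom},
$$A_2=\iint\Big(\int_I\xi(J^-)K(t-J^-)\,dt\Big)d\mu_\infty\,d\nu_\infty\le(1+\e)B_1+C_\e T^{-N}.$$
Therefore $(1+\e)M_1\ge\frac p{p+1}(A_1+A_2)-o(1)$ as $T\to\infty$. The same holds for $M_2$, with $q$ in place of $p$. Since $pq>1$, we can choose $\e>0$ with $1+\e=\frac p{p+1}+\frac q{q+1}$. Then $M_1+M_2\ge A_1+A_2-o(1)$, and \eqref{AM} gives $H(0)\le0$.

\medskip\noindent{\sl Step 5: case (3).} Let $\sigma=0$ and, say, $p=1$, so that $q>1$. Put $\hat U=\check K*\tilde V=\Gamma*g$. From \eqref{heat}, the semigroup property and the identity $e^{\delta t}\mathfrak g_s(t)=e^{\delta^2s}\mathfrak g_s(t-2\delta s)$, we find
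$$\Gamma(t,\omega,\omega')=\frac12\int_0^\infty e^{-\alpha\beta s}\mathfrak p_s(\omega,\omega')\int_{-s}^s\mathfrak g_s(t-2\delta z)\,dz\,ds.$$
So $\Gamma$ is even in $t$ and decreasing in $|t|$, whatever the value of $\delta$. Since $\mathfrak p_s\le C(1+s^{-(N-1)/2})$, we have $\int|t|^N\Gamma\,dt\le C$. Also $|\p_t\Gamma|*g\le\check K*(|\p_tK|*g)$ is locally integrable.

The function $h=U-\hat U$ solves $\cL h=h_2$ in $\Sigma$, and the argument of Step 1 shows that it satisfies \eqref{dec}. Let $\cQ_1(\phi,\psi)=\cQ(\phi,\psi)+\frac12\int_S\psi^2$. By \eqref{dQ}, the derivatives of $\cQ_1(U,V)$ on $(0,\infty)$ and of $\cQ_1(\hat U,\tilde V)$ on $\R$ are $-\int_SgU_t$ and $-\int_Sg\hat U_t$. The proof of \eqref{H0}, applied to $\cQ_1$, now yields
$$H(0)=\int_S\frac{U(0,\omega)^{q+1}}{q+1}\,d\omega+\int_\Sigma g\,\p_th.$$
Thus \eqref{rep}, \eqref{dec} and \eqref{H0} hold for the pair $(U,U)$, with exponents $(q,q)$, sources $(g,g)$, kernel $\Gamma$, remainders $(h,h)$, and $2H(0)$ in place of $H(0)$. Steps 2 and 4 used only these relations, \eqref{mass}, and the properties of the kernel that we have just checked. Hence $H(0)\le0$. \qed

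\medskip\noindent{\bf Proof of Theorems \ref{t1} and \ref{t2}.} We use the Rellich identity for systems \cite{M} in the following form. Let $\mathcal D\subset\R\times S$ be the image of $\R^N\setminus\overline\Omega$, with outer normal $\mathbf n$. Since $\Omega$ is star-shaped, $\mathbf n\cdot\p_t\le0$ on $\p\mathcal D$, with strict inequality on a nonempty open subset. The vector field
$$V_t\nabla U+U_t\nabla V-(\nabla U\cdot\nabla V+\alpha\beta UV-\cE)\,\p_t$$
has divergence $\sigma\cE$. On $\p\mathcal D$, its normal component is $U_{\mathbf n}V_{\mathbf n}\,\mathbf n\cdot\p_t$. So for large $T$,
\begin{equation}\label{poh}
H(T)=\sigma\int_{\mathcal D\cap\{t<T\}}\cE+\int_{\p\mathcal D}U_{\mathbf n}V_{\mathbf n}\,|\mathbf n\cdot\p_t|.
\end{equation}

Let $(u,v)\not\equiv(0,0)$ be a nonnegative solution of \eqref{sys}. By the equations, neither component vanishes identically. As $\mathcal D$ is connected, both are positive, and $U_{\mathbf n}V_{\mathbf n}>0$ by Hopf's lemma. Then $H(T)>0$, contrary to Proposition \ref{p1}. This proves Theorem \ref{t1}.

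Next let $u$ solve \eqref{sca} and have constant sign, say $u\ge0$, outside some ball. Identity \eqref{poh} holds with $V=U$, $q=p$, $\alpha=\beta=a$ and $\sigma=a(p_s(\tau)-p)\ge0$. Outside the ball, $u$ is either identically zero or positive. In both cases $H(T)\le0$ for large $T$, by Proposition \ref{p1} in the second case. If $p<p_s(\tau)$, then \eqref{poh} gives $u\equiv0$. If $p=p_s(\tau)$, it gives $u=|\nabla u|=0$ on an open piece of $\p\Omega$. Since $p>1$ in this case, $u$ solves a linear elliptic equation with locally bounded potential, and $u\equiv0$ by unique continuation. \qed

\begin{rem}
We have $H'=\sigma\int_S\cE$. So for $\Lambda>0$, Proposition \ref{p1} shows that $|x|^{\ell_1}v^{p+1}+|x|^{\ell_2}u^{q+1}$ is integrable near infinity for every positive solution of the equations in \eqref{sys} in any exterior domain. If $\tau_1,\tau_2>-2$, it also excludes positive solutions in $\R^N\setminus\{0\}$ that are bounded near $0$: for these, gradient estimates give $H=O(e^{2at})$ as $t\to-\infty$, whence $H>0$. For $\theta=0$ this is the theorem of \cite{OA}.
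\end{rem}

\section{Further results: positive solutions on the hyperbola}

We now prove Theorem \ref{t4}. Let $X$ be the product of $\R$ with the sphere of radius $R$ in $\R^N$. Denote its distance by $d$ and the first coordinate of $x\in X$ by $t(x)$, and let $X^+=\{t>0\}$. After dilating \eqref{cyl} by the factor $R$, we have to find a positive solution of
\begin{equation}\label{big}
\cL U=V^p,\quad\cL^*V=U^p\ \mbox{ in }X^+,\qquad U=V=0\ \mbox{ on }\p X^+,
\end{equation}
where now $\cL=e^{-\delta t}(-\Delta+1)e^{\delta t}$ and $\delta$ is the number in the theorem. Fix $\e\in(0,\frac1{20})$ such that
\begin{equation}\label{eps}
\bar p:=p(1-\e)>1+\e,\qquad(p+1)(1-\e)^2>2(1+2\e).
\end{equation}
We always assume $0<\delta<\e/2$. Then $\tau_1>\tau_2=((p+1)(1-\delta)-2)R-2>0$ for large $R$.

Let $G$ be the Green function of $-\Delta+1$ on $X$. It depends only on the difference $t$ of the first coordinates and on the spherical distance $\rho$, and $d=\sqrt{t^2+\rho^2}$.

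\begin{lem}\label{l3}
For every $\kappa>0$ there is $C_\kappa$, independent of $R\ge1$, such that
\begin{equation}\label{Gup}
G+|\nabla G|\le C_\kappa(1+d^{1-N})e^{-(1-\kappa)d}.
\end{equation}
As $R\to\infty$, uniformly for $(t,\rho)/R$ in compact subsets of $(0,\infty)\times(0,\pi)$,
\begin{equation}\label{Gas}
G=e^{-d+o(R)},\qquad\p_tG=-\Big(\frac td+o(1)\Big)G,\qquad\p_\rho G=-e^{-d+o(R)}.
\end{equation}
\end{lem}

\begin{proof}
The manifold $X$ has nonnegative Ricci curvature, and its balls of radius $r$ have volume at least $c\min(1,r^N)$. By \cite{LY}, its heat kernel at time $s$ is at most $C_\kappa\max(1,s^{-N/2})e^{-d^2/((4+\kappa)s)}$. Integration against $e^{-s}ds$ and interior gradient estimates give \eqref{Gup}. Next, viewing $\mathfrak p_s$ as a function of the angle,
$$G=R^{1-N}\int_0^\infty e^{-s}\mathfrak g_s(t)\,\mathfrak p_{s/R^2}(\rho/R)\,ds.$$
Varadhan's formula \cite[Theorem 5.2.1]{Hs} states that $4s\log\mathfrak p_s(\varphi)\to-\varphi^2$ uniformly as $s\to0$. So for fixed $M$ and $R/M\le s\le MR$, the integrand is $\exp(-s-\frac{d^2}{4s}+o(R))$. Since $t\ge cR$, the other values of $s$ contribute $O(e^{-c'MR})$ to $G$ and to $\p_tG$. The function $s+\frac{d^2}{4s}$ attains its minimum $d$ only at $s=d/2$, and $\p_t$ produces the factor $-\frac t{2s}$. This proves the first two relations in \eqref{Gas}. The third follows in the same way from the classical identity
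$$\p_\varphi\mathfrak p_s(\varphi)=-2\pi e^{-(N-1)s}\sin\varphi\;\tilde{\mathfrak p}_s(\varphi),$$
where $\tilde{\mathfrak p}_s$ is the heat kernel of $\Sp^{N+1}$. (It is obtained by differentiating the Gegenbauer expansion of $\mathfrak p_s$.)
\end{proof}

Let $w$ be the positive radial decaying solution of $-\Delta w+w=w^p$ in $\R^N$. It decays exponentially, and the bounded solutions of $-\Delta\phi+\phi=pw^{p-1}\phi$ are the linear combinations of the $\p_iw$; see \cite{Kw,NT}. Fix a smooth radial function $\chi_0\ge0$, $\chi_0\not\equiv0$, supported in the unit ball. For $P\in X$ and $c\in T_PX$, let $Z_{P,c}=\chi_0\,c\cdot\nabla w$ in normal coordinates at $P$.

Let $L\le R$. We call a finite or infinite set $\cP\subset X^+$ \emph{admissible} if its points are at distance at least $L/2$ from each other and from $\p X^+$. With a smooth cutoff $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, put
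$$W(x)=\sum_{P\in\cP}\zeta\big(8d(x,P)/L\big)\,w\big(d(x,P)\big).$$
The next lemma is the standard Lyapunov--Schmidt reduction, with constants independent of the number of spikes, as in \cite{LNW}.

\begin{lem}\label{l4}
For every small $r>0$ there are $\delta_0,L_0>0$ with the following property. If $\delta<\delta_0$, $R\ge L\ge L_0$ and $\cP$ is admissible, there are unique $U,V$ and $(c_P)_{P\in\cP}$ such that
$$\|U-W\|_{W^{1,\infty}}+\|V-W\|_{W^{1,\infty}}+\sup_P|c_P|\le r,$$
$U=V=0$ on $\p X^+$, $\int(U+V-2W)Z_{P,c}=0$ for all $P\in\cP$ and $c\in T_PX$, and
$$\cL U=f:=V_+^p+z,\qquad\cL^*V=g:=U_+^p+z,\qquad\mbox{where }z=\sum_PZ_{P,c_P}.$$
\end{lem}

\begin{proof}
Consider first the linear problem
\begin{equation}\label{lin}
(-\Delta+1-pW^{p-1})\phi=h+z,\qquad\phi|_{\p X^+}=0,\qquad\int\phi Z_{P,c}=0\ \mbox{ for all }P,c.
\end{equation}
For large $L$, its bounded solutions satisfy $\|\phi\|_\infty+\sup|c_P|\le C\|h\|_\infty$. Otherwise there is a sequence with $L\to\infty$, $\|h\|_\infty\to0$ and left side equal to $1$. Around any sequence of points $P\in\cP$, a subsequence converges locally to a bounded solution of $(-\Delta+1-pw^{p-1})\phi=\chi_0\,c\cdot\nabla w$ in $\R^N$. Testing with $c\cdot\nabla w$ gives $c=0$, and then the orthogonality conditions give $\phi=0$. Hence $\sup|c_P|\to0$ and $\|W^{p-1}\phi\|_\infty\to0$. The maximum principle for $-\Delta+1$ now gives $\|\phi\|_\infty\to0$, a contradiction.

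Thus \eqref{lin} is uniquely solvable for $h\in L^\infty$: by the Fredholm alternative if $\cP$ is finite, and by exhaustion with finite subsets in general. Elliptic estimates bound $\phi$ in $W^{1,\infty}$. By the maximum principle, the Dirichlet operator $-\Delta+1+pW^{p-1}$ also has a uniformly bounded inverse from $L^\infty$ to $W^{1,\infty}$.

Write $U=W+\phi+\psi$ and $V=W+\phi-\psi$. The equations become
$$(-\Delta+1-pW^{p-1})\phi=\mathcal R_1(\phi,\psi)+z,\qquad(-\Delta+1+pW^{p-1})\psi=\mathcal R_2(\phi,\psi).$$
Here $\|\mathcal R_i(0,0)\|_\infty\le C\delta+o(1)$ as $L\to\infty$. On the ball of radius $r$ of $W^{1,\infty}$, the maps $\mathcal R_i$ have Lipschitz constant $O(\delta+r^{\min(1,p-1)})$ with values in $L^\infty$. The contraction principle concludes the proof.
\end{proof}

We now fix $r$ small, depending only on $N,p,\e$, so that the following facts hold for large $L$. First, $f,g\ge0$ everywhere, and $f,g\ge c_0>0$ on the unit balls centered on $\cP$. Let $\bar y$ be the reflection of $y$ in $\p X^+$, and
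$$K(x,y)=e^{\delta(t(x)-t(y))}G(x,y),\qquad K^b(x,y)=e^{\delta(t(x)-t(y))}G(x,\bar y).$$
Since $U$ and $V$ are bounded,
\begin{equation}\label{gr}
V(x)=\int_{X^+}(K-K^b)(x,y)g(y)\,dy,\qquad U(y)=\int_{X^+}(K-K^b)(x,y)f(x)\,dx.
\end{equation}
In particular $U,V>0$. Second,
\begin{equation}\label{tail}
U+V\le Ce^{-(1-\e)d(\cdot,\cP)},\qquad f+g\le Ce^{-\bar p\,d(\cdot,\cP)}.
\end{equation}
Indeed, $f+g\le(2r)^{p-1}(U+V)$ outside a neighborhood of $\cP$ of fixed radius, and \eqref{Gup} gives $\int e^{(1-\e)d(x,y)}(K(x,y)+K(y,x))\,dy\le C_\e$. By \eqref{gr}, the supremum $M_k$ of $e^{(1-\e)\min(d(\cdot,\cP),k)}(U+V)$ therefore satisfies $M_k\le C+C_\e(2r)^{p-1}M_k$. For small $r$ this bounds $M_k$, and we let $k\to\infty$.

Third, let $Y$ be a vector field which equals $c_P+O(|c_P|/R)$ on the unit ball, in normal coordinates at $P$. Then
\begin{equation}\label{nd}
\int Z_{P,c_P}\,Y(U+V)=2\int_{\R^N}\chi_0\,(c_P\cdot\nabla w)^2+O\big((r+R^{-1})|c_P|^2\big)\ge c|c_P|^2.
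\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{t4}.} Fix $\delta<\min(\delta_0,\e/2)$. We have to choose $\cP\neq\emptyset$ so that all $c_P$ vanish.

\medskip\noindent{\sl Step 1: the chain.} Fix an integer $n\ge2/\delta$ and put $L=\pi R/(2n)$. Let $\gamma(s)$ run around the spherical triangle with vertices $Re_1,Re_2,Re_3$, with speed $L$, period $3n$ and $\gamma(0)=Re_1$. Let $b_j=k(n-k)$, where $k\in\{0,\dots,n-1\}$ is the residue of $j$ modulo $n$. For a small $\eta>0$, depending on $\delta$ and $n$ but not on $R$, our parameters are
\begin{equation}\label{box}
\vartheta_j\in[\delta-\eta,\delta+\eta],\qquad s_j\in[j-\eta b_j,\,j+\eta b_j],\qquad j\ge0.
\end{equation}
Note that $s_j=j$ when $n$ divides $j$. Define
$$t_0=1,\qquad t_{j+1}-t_j=\frac{\vartheta_j}{\sqrt{1-\vartheta_j^2}}(s_{j+1}-s_j),\qquad P_j=(Lt_j,\gamma(s_j)).$$
Thus $\vartheta_j=(t(P_{j+1})-t(P_j))/d(P_{j+1},P_j)$, and $t_{j+1}-t_j\ge\delta/2$. Let $\cG=\{\pm1\}^N$ act on the sphere by changing the signs of the coordinates, and set $\cP=\bigcup_j\cG P_j$. Every point of $X^+$ is within distance $CL$ of $\cP$. For $\Theta\in\cG$, we call $\Theta P_j$ and $\Theta P_{j+1}$ \emph{neighbors}. If $\eta$ is small, then for distinct $P,Q\in\cP$,
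\begin{equation}\label{sep}
d(P,Q)\ge(1-\e)L,\qquad\mbox{and}\qquad d(P,Q)\ge\tfrac54L\ \mbox{ unless $P,Q$ are neighbors.}
\end{equation}
To see this, note that the nodes $\Theta\gamma(j)$ divide three mutually orthogonal great circles into arcs of length $L$. Two nodes which are neither equal nor consecutive on one circle are at distance at least $R\arccos(\cos^2\frac\pi{2n})\ge\frac43L$. The spherical component of $\Theta P_j$ is within $\eta n^2L$ of $\Theta\gamma(j)$. If the nodes of $\Theta P_i$ and $\Theta'P_j$ are equal or consecutive, then either the two points are equal or neighbors, or $|i-j|\ge3n-1$. In the last case $|t_i-t_j|\ge2$. This proves \eqref{sep}.

So $\cP$ is admissible. By uniqueness in Lemma \ref{l4}, $U$ and $V$ are $\cG$-invariant and $c_{\Theta P}=\Theta c_P$.

The size of $K$ is governed by $D(x,y):=d(x,y)-\delta(t(x)-t(y))$. For small $\eta$,
$$D_j:=D(P_{j+1},P_j)=L(s_{j+1}-s_j)\frac{1-\delta\vartheta_j}{\sqrt{1-\vartheta_j^2}}=L(s_{j+1}-s_j)\big(\sqrt{1-\delta^2}+O(\eta^2)\big)\le L.$$
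If $n\nmid j$, then $2b_j-b_{j-1}-b_{j+1}=2$. Hence, whatever the other parameters are,
\begin{equation}\label{gap}
s_j=j\pm\eta b_j\quad\Longrightarrow\quad\pm(D_{j-1}-D_j)\ge\eta L.
\end{equation}

\medskip\noindent{\sl Step 2: the forces.} For $n\nmid j$, let $Y_j$ be the rotation field in the coordinate plane containing $\gamma(s_j)$, normalized by $Y_j(P_j)=\gamma'(s_j)/L$. For a finite set $A\subset\cP$, put $\cF(A,Y)=\sum_{P\in A}\int Z_{P,c_P}Y(U+V)$, and let
$$\mathcal T_j=\cF\Big(\bigcup_{i\le j}\cG P_i,\ \p_t\Big)\quad(j\ge0),\qquad\mathcal S_j=\cF(\{P_j\},Y_j)\quad(n\nmid j).$$
We claim that for large $R$, uniformly in $j$ and in the other parameters,
\begin{equation}\label{sign}
\pm\mathcal T_j>0\ \mbox{ if }\vartheta_j=\delta\pm\eta,\qquad\pm\mathcal S_j>0\ \mbox{ if }s_j=j\pm\eta b_j.
\end{equation}

Let $(A,Y)$ be one of the above pairs, and set
$$\chi(x)=\min\big\{1,\big(d(x,\cP\setminus A)-d(x,A)\big)_+\big\}.$$
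This Lipschitz function has bounded support in $X^+$. As $Y$ is divergence free and $U=V=0$ on $\p X^+$,
$$\cF(A,Y)=\int\chi\,(f\,YV+g\,YU)+\int\frac{U^{p+1}+V^{p+1}}{p+1}\,Y\chi.$$
The set $\{0<\chi<1\}$ lies within distance $CL$ of $P_j$, and on it $2d(\cdot,\cP)\ge(1-\e)L-1$. By \eqref{tail} and \eqref{eps}, the last integral is $O(e^{-(1+\e)L})$.

In the first integral we insert \eqref{gr}. By \eqref{Gup} and \eqref{tail}, the terms containing $K^b$ are at most
$$C\sum_{P,Q\in\cP}e^{-(1-\e)d(P,\bar Q)}\le C\Big(\sum_ie^{-(1-\e)Lt_i}\Big)^2\le Ce^{-2(1-\e)L}.$$
The flow of $Y$ preserves $K$, so $Y_yK=-Y_xK$. Therefore
\begin{equation}\label{force}
\cF(A,Y)=\iint\big(\chi(x)-\chi(y)\big)f(x)g(y)\,Y_xK(x,y)\,dx\,dy+O(e^{-(1+\e)L}).
\end{equation}

Let $\Pi$ be the set of ordered pairs $(P,Q)\in\cP^2$ with exactly one entry in $A$. Since $|\chi(x)-\chi(y)|\le\chi(x)(1-\chi(y))+(1-\chi(x))\chi(y)$, \eqref{tail} gives
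\begin{equation}\label{maj}
|\chi(x)-\chi(y)|f(x)g(y)\le C\sum_{(P,Q)\in\Pi}e^{-\bar p\,(d(x,P)+d(y,Q))}.
\end{equation}
In the situations of \eqref{sign}, we call the following pairs of $\Pi$ \emph{leading}:
\begin{itemize}
\item for $\mathcal T_j$, the pairs $(\Theta P_{j+1},\Theta P_j)$ with $\Theta\in\cG$;
\item for $\mathcal S_j$ with $s_j=j+\eta b_j$, the pair $(P_{j+1},P_j)$;
\item for $\mathcal S_j$ with $s_j=j-\eta b_j$, the pair $(P_j,P_{j-1})$.
\end{itemize}
In each situation, $D$ takes a single value $D_*\le L$ on the leading pairs. For $n\nmid j$, the only neighbors of $P_j$ are $P_{j\pm1}$. Also $D(P_i,P_{i+1})\ge D_i+\delta^2L$ for all $i$. With \eqref{gap}, this shows that $D\ge D_*+\min(\eta,\delta^2)L$ on all other pairs of neighbors in $\Pi$.

Let $\mathcal N$ be the union, over the leading pairs $(P,Q)$, of the products of the balls of radius $\eta'L$ about $P$ and $Q$. Here $\eta'>0$ is a constant, small compared with $\eta$. On $\mathcal N$, the integrand in \eqref{force} has the sign required in \eqref{sign}. Indeed, for $\mathcal T_j$ we have $\chi(x)-\chi(y)=-1$ and, by \eqref{Gas},
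$$Y_xK=\big(\delta-\vartheta_j+O(\eta')+o(1)\big)K.$$
For $\mathcal S_j$ we have $Y_x\rho\ge\frac12$, so $Y_xK<0$ by \eqref{Gas}, while $\chi(x)-\chi(y)=\mp1$ when $s_j=j\pm\eta b_j$. Keeping only the unit balls about one leading pair and using \eqref{Gas}, we see that the integral over $\mathcal N$ is at least $e^{-D_*-o(L)}$ in absolute value.

Outside $\mathcal N$ we use \eqref{maj} and the bound $|Y_xK|\le C_\kappa(1+d^{1-N})e^{-D+\kappa d}$, with $\kappa<\e/2$. The function $D-\kappa d$ is $(1+\delta)$-Lipschitz in each variable, and $\bar p-1-\delta>\e/2$. So the term $(P,Q)$ of \eqref{maj} contributes at most $C_\kappa e^{-D(P,Q)+\kappa d(P,Q)}$. For a leading pair, the removal of $\mathcal N$ gains a further factor $e^{-\e\eta'L/4}$. Hence, for $\kappa$ small enough, the pairs of neighbors contribute $O(e^{-D_*-cL})$ with $c>0$. Among the other pairs of $\Pi$, at most $C(m+1)$ have indices differing by $m$, and for them $D-\kappa d\ge(1-\e)\max(\frac54,\frac{\delta m}2)L$ by \eqref{sep}. Their total contribution is $O(e^{-(1+\e)L})$. Since $D_*\le L$, the integral over $\mathcal N$ dominates all the other terms in \eqref{force}. This proves \eqref{sign}.

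\medskip\noindent{\sl Step 3: balancing.} Fix a large $R$. The parameter set \eqref{box} is convex and compact in the product topology. Each $P_j$ depends on finitely many parameters. By local elliptic estimates and the uniqueness in Lemma \ref{l4}, each $\mathcal T_j$ and $\mathcal S_j$ is therefore continuous. Consider the map which replaces $\vartheta_j$ by $\vartheta_j-\mathcal T_j$ and, for $n\nmid j$, replaces $s_j$ by $s_j-\mathcal S_j$, and then projects each coordinate onto its interval in \eqref{box}. By the Schauder--Tychonoff theorem, it has a fixed point. By \eqref{sign}, none of these coordinates of the fixed point is an endpoint of its interval. So all $\mathcal T_j$ and $\mathcal S_j$ vanish there.

Taking differences of the $\mathcal T_j$ and using the symmetry, we get $\cF(\{P_j\},\p_t)=0$ for all $j$. The vector $c_{P_j}$ is fixed by the stabilizer of $P_j$ in $\cG$. It is thus a multiple of $\p_t$ if $n\mid j$, and a combination of $\p_t$ and $Y_j(P_j)$ otherwise. Let $Y$ be the corresponding combination of the fields $\p_t$ and $Y_j$. Then $\cF(\{P_j\},Y)=0$, and \eqref{nd} gives $c_{P_j}=0$. Hence $z=0$, and $(U,V)$ is a positive solution of \eqref{big}. It is $C^2$ up to the boundary by Schauder theory. \qed

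\begin{rem}\label{ropen}
For $\Omega=B$, $N'>2$, $\tau_1,\tau_2>-2$ and $\Lambda\ne0$, Theorems \ref{t1} and \ref{t3} show that \eqref{sys} has a positive solution exactly when $\Lambda<0$. For $\Lambda=0$ both alternatives occur, and we have not classified all parameters. In particular, Theorem \ref{t4} needs $\theta$ large, and our results do not cover the critical case $\theta=\ell_1=\ell_2=0$ with $p\ne q$ and $p,q\ne1$.
\end{rem}

\end{document}
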